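\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\P{\mathbb P}\def\E{\mathbb E}
\def\d{\mathrm d}\def\mc{\mathcal}\def\eps{\varepsilon}\def\dev{\mathsf{dev}}

\begin{document}
\title{An integral test for linear chemical distances in scale-free Gilbert graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scale-free Gilbert graph on the $d$-dimensional torus of side length $n$, two Poisson points are adjacent if one lies in the ball of random radius $R$ around the other. For an arbitrary radius distribution, and throughout the supercritical phase, we show that chemical distances are of order $n$ if and only if
$\Lambda(n)=\int_1^n(1\wedge r^d\,\P(R>r))^{2/(d+1)}\,\d r/r$ stays bounded. In particular, a finite mean degree does not suffice. If $r^d\,\P(R>r)$ tends to zero, is slowly varying and fails this test, then distances equal $n\exp(-(\alpha_d+o(1))\Lambda(n))$ for a constant $\alpha_d$ depending only on the dimension. For tails $\P(R>r)\sim\beta r^{-d}$, we establish a sharp transition in $\beta$ from polynomial to bounded distances, and we determine the threshold for a bounded diameter.
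\end{abstract}
\maketitle

\section{Introduction}
A spatial network in which all nodes have a similar range needs linearly many hops to bridge a long distance. Adding a few nodes of very large range can reduce this number, but only if they are frequent enough to be worth a detour. How frequent must they be?

A natural setting for this question is the scale-free Gilbert graph of Hirsch~\cite{H}. Its vertices are Poisson points on a torus of side length $n$, carrying independent copies of a radius $R$ with $\P(R>r)\sim\beta r^{-s}$. For $s>d$, Hirsch proved that macroscopically distant points are at least $n/(\log n)^\alpha$ hops apart, for every $\alpha>0$~\cite[Theorem 4]{H}. He conjectured a linear bound, which was established by L\"uchtrath~\cite{L}. The matching upper bound is noted in~\cite{L} for large intensities and is left open for the rest of the supercritical phase. For $s=d$, the diameter is known to be bounded if $\beta>d^{d/2}2^{2d+1}(d+1)\log2$~\cite[Theorem 6]{H}. These results do not say where, or how, linear growth breaks down.

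A second line of work concerns greedy paths, which collect as much weight as possible for a given length. Gou\'er\'e and Marchand~\cite{GoM} and Gou\'er\'e and Th\'eret~\cite{GT} used them to obtain linear passage times in Boolean models under Martin's condition $\int\P(R>r)^{1/d}\d r<\infty$. Ganguly, Ginsburg and Nam~\cite{GGN} showed that in the plane a finite second moment does not force greedy weights to grow linearly. Recently, Baslingker, Spivak and Vir\'ag~\cite{BSV1,BSV2} found the exact condition for linear growth of last-passage times and greedy lattice animals. It is the finiteness of the same integral that appears below, and the sufficiency of our test could presumably be derived by combining~\cite{BSV2} with the method of~\cite{GoM,GT}. However, greedy weights add up over scales, whereas reductions of distance multiply. The additive estimates therefore do not describe distances once the integral diverges.

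In the present paper, we prove that this integral decides whether chemical distances are linear, and that it gives the logarithm of the factor by which they shrink. The heuristic reason is as follows. A ball of radius $r$ saves about $r$ hops. A sideways detour of size $w$ along a stretch of length $L$ costs about $w^2/L$ hops, so only balls in a tube of width $\sqrt{rL}$ are useful. Such a tube contains about one ball if $r/L\approx(r^d\,\P(R>r))^{2/(d+1)}$. Hence each dyadic scale should reduce distances by this fraction.

The same balance drives the constructions in~\cite{DG,GGN,BSV1}, and like those works we build short paths from the largest scale downwards. Our lower bound rests instead on a binary encoding of curves, whose length is controlled by a square-function estimate of Jones type~\cite{J}. The constant $\alpha_d$ is the growth rate of a directed variational problem. An analogous rate for curves in a Brownian potential was obtained by Otto, Palmieri and Wagner~\cite{OPW}. To cover the whole supercritical phase, we adapt the argument of Grimmett and Marstrand~\cite{GrM}; see~\cite{B,DT} for adaptations to other long-range models.

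The paper is organized as follows. Section~\ref{defSec} contains the model and the results. Lower and upper bounds on chemical distances are proved in Sections~\ref{lowSec} and~\ref{upSec}. In Section~\ref{sharpSec}, we refine both arguments until they match. Section~\ref{critSec} treats the regime $s=d$.

\section{Model definition and statement of main results}\label{defSec}
Throughout, $d\ge2$ and $p=2/(d+1)$. We write $B_r(x)$ for the closed ball and $\kappa_d$ for the volume of the unit ball. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d$ and on any indicated subscripts. Constants denoted by $A$ may also depend on the radius distribution.

Let $R$ be an arbitrary $[0,\infty)$-valued random variable, and let $X$ be a Poisson process on $\R^d\times[0,\infty)$ with intensity measure $\nu=\mathrm{Leb}\otimes\P_R$. Two marked points $(\xi,r)$ and $(\xi',r')$ are \emph{adjacent} if $|\xi-\xi'|\le\max\{r,r'\}$. This defines the graph $G(X)$. Restricting $X$ to locations in $[-n/2,n/2)^d$ and using the metric of the torus $\T_n$ gives the graph $G(X^{(n)})$. Let $x_\pm=\pm n\mathsf e_1/4$, and let $q(x)$ be the vertex closest to $x$. As in~\cite{H}, we study the chemical distance
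$$D_n\in\{0,1,\dots,\infty\}\quad\text{between $q(x_-)$ and $q(x_+)$ in }G(X^{(n)}).$$
Events hold \emph{with high probability (whp)} if their probabilities tend to $1$ as $n\to\infty$. Put
$$h(r)=r^d\,\P(R>r),\qquad \Lambda(n)=\int_1^n(h(r)\wedge1)^p\,\frac{\d r}r.$$

Upper bounds on distances require that the graph percolates. We call the model \emph{supercritical} if there are $\lambda<1$ and $M_0\in(0,\infty]$ with $\E(R\wedge M_0)^d<\infty$ such that the graph in $\R^d$ with intensity $\lambda$ and radii $R\wedge M_0$ has an infinite component. If $\E R^d<\infty$, this just says that the critical intensity is smaller than $1$. If $\E R^d=\infty$, it asks the same of some truncation of the radii.

\subsection{General radius distributions}
Our first result characterizes linear growth.

\begin{theorem}\label{testThm}
Assume that the model is supercritical. Then $\liminf_n\P(D_n<\infty)>0$, and the following holds conditionally on $\{D_n<\infty\}$.
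\begin{enumerate}
\item If $\Lambda(\infty)<\infty$, then there is $A<\infty$ such that $n/A\le D_n\le An$ whp.
\item If $\Lambda(\infty)=\infty$, then $D_n/n\to0$ in probability.
\end{enumerate}
\end{theorem}

It is a consequence of the following two-sided estimate.

\begin{theorem}\label{twoThm}
There are $c,C\in(0,\infty)$, depending only on $d$, with the following properties.
\begin{enumerate}
\item If $h(r)\to0$, then there is $A<\infty$ such that $D_n\ge A^{-1}ne^{-C\Lambda(n)}$ whp.
\item If the model is supercritical, then there is $A<\infty$ such that $\P(Ane^{-c\Lambda(n)}<D_n<\infty)\to0$.
\end{enumerate}
\end{theorem}

The hypothesis in part (1) is needed. If $h(r)\not\to0$, then along a subsequence a single ball covers the torus with probability bounded away from zero. For regularly varying tails, the two constants can be made to agree.

\begin{theorem}\label{sharpThm}
There is $\alpha_d\in(0,\infty)$ such that for every $\eta>0$ there is $\beta_0=\beta_0(\eta,d)>0$ with the following property. If the model is supercritical, $h$ is slowly varying, $\limsup_{r\to\infty}h(r)<\beta_0$ and $\Lambda(\infty)=\infty$, then
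$$\limsup_{n\to\infty}\P\big(D_n<\infty,\ |\log(n/D_n)-\alpha_d\Lambda(n)|>\eta\Lambda(n)\big)\le\eta.$$
In particular, if also $h(r)\to0$, then $D_n=n\exp(-(\alpha_d+o(1))\Lambda(n))$ in probability on $\{D_n<\infty\}$.
\end{theorem}

For example, consider a supercritical model with $\P(R>r)\sim\beta r^{-d}(\log r)^{-\gamma}$. On $\{D_n<\infty\}$, the distance is of order $n$ if $\gamma>(d+1)/2$, and otherwise
$$D_n=\begin{cases}n(\log n)^{-\alpha_d\beta^p+o(1)}&\text{if }\gamma=(d+1)/2,\\[2pt]
n\exp\big(-\big(\tfrac{\alpha_d\beta^p}{1-\gamma p}+o(1)\big)(\log n)^{1-\gamma p}\big)&\text{if }0<\gamma<(d+1)/2.\end{cases}$$
For comparison, the mean degree is finite if and only if $\gamma>1$, and Martin's condition requires $\gamma>d$.

\subsection{Regime $s=d$}
If $h(r)\to\beta\in(0,\infty)$ and the model is supercritical, then Theorem~\ref{sharpThm} shows that $\log D_n/\log n$ is $1-(\alpha_d+o(1))\beta^p$ as first $n\to\infty$ and then $\beta\to0$. The next result covers all but two values of $\beta$. We call random variables $Z_n$ \emph{tight} if $\lim_{t\to\infty}\limsup_n\P(Z_n>t)=0$.

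\begin{theorem}\label{critThm}
There is $\beta_c\in(0,1/(d\kappa_d))$, depending only on $d$, such that the following holds whenever $h(r)\to\beta\in(0,\infty)$.
\begin{enumerate}
\item If $\beta<\beta_c$, then $\liminf_n\P(D_n\ge n^\theta)>0$ for every $\theta<d\kappa_d(\beta_c-\beta)$.
\item If $\beta>\beta_c$, then $D_n$ is tight.
\item If $\beta>1/\kappa_d$, then $G(X^{(n)})$ is connected whp and its diameter is tight. If $\beta<1/\kappa_d$, then it has an isolated vertex with probability bounded away from zero as $n\to\infty$.
\end{enumerate}
\end{theorem}

The value $1/\kappa_d$ is the threshold for covering space by Poisson balls~\cite{BE}, and related scale-invariant phase transitions are studied in~\cite{BC}. In the plane, part (3) lowers the constant for a bounded diameter in~\cite[Theorem 6]{H} from about $133$ to the optimal $1/\pi$, though we do not recover the Galton--Watson tail bound given there. We do not determine the numerical values of $\alpha_d$ and $\beta_c$, nor do we prove that an exact distance exponent exists for each fixed $\beta<\beta_c$.

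\section{Lower bounds on chemical distances}\label{lowSec}
In this section we prove Theorem~\ref{twoThm}(1). For each scale $2^k$, we describe a path by a binary word, accurately enough to locate its vertices of radius about $2^k$. A union bound shows that the number of these vertices is a small multiple of the length of the word. The main point is that the word lengths can be summed over many scales at once.

Put $h_k=h(2^k)\wedge1$. Since $2^{-d}h_{k+1}\le h(r)\wedge1\le2^dh_k$ for $r\in[2^k,2^{k+1}]$, we have
\begin{equation}\label{sumEq}
c\Lambda(n)-C\le\sum_{1\le k\le\log_2n}h_k^p\le C\Lambda(n).
\end{equation}

We begin with the geometric estimate. For a curve $\Gamma$ and an interval $I$, let $\Gamma_I$ be the affine function agreeing with $\Gamma$ at both ends of $I$. Put $\dev(I)=\sup_I|\Gamma-\Gamma_I|$ and $e(I)=\dev(I)^2/|I|$.

\begin{lemma}\label{flatLem}
Let $\Gamma:I_0\to\R^d$ be piecewise affine and $1$-Lipschitz. Then $e(I)\le|I|$ for all $I\subset I_0$, and $\sum_Ie(I)\le3|I_0|$, where the sum is over the dyadic subintervals of $I_0$.
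\end{lemma}
\begin{proof}
The first claim is clear. Since $\Gamma$ has finitely many corners, it also shows that the sum is finite. Let $I',I''$ be the halves of $I$, and let $\Delta(I)$ be the value of $|\Gamma-\Gamma_I|$ at the midpoint. By the parallelogram law,
$$\int_{I'}|\Gamma_{I'}'|^2+\int_{I''}|\Gamma_{I''}'|^2-\int_I|\Gamma_I'|^2=4\Delta(I)^2/|I|.$$
Telescoping gives $\sum_I\Delta(I)^2/|I|\le|I_0|/4$. Moreover, $\dev(I)\le\Delta(I)+\max\{\dev(I'),\dev(I'')\}$. Using $(x+y)^2\le3x^2+\frac32y^2$, we get $e(I)\le3\Delta(I)^2/|I|+\frac34(e(I')+e(I''))$. Summing over $I$ proves the claim.
\end{proof}

Fix integers $0\le k_0<K$ with $2^K\le n$, and assume that $h(2^k)<1$ for $k>k_0$. The \emph{level} of a radius $r$ is the smallest $k\ge k_0$ with $r\le2^{k+1}$. Vertices of level $k>k_0$ have spatial intensity at most $2^{-kd}h_k$.

A \emph{chain} is a polygonal curve $\Gamma$ in $\R^d$, parametrized by arc length and starting in $[-n/2,n/2]^d$, together with times $0=t_0\le\dots\le t_m$ and radii $r_0,\dots,r_m$ of level at most $K$, such that
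\begin{itemize}
\item $t_m\ge n/4$ and $t_{j+1}-t_j\le r_j+r_{j+1}$ for all $j$;
\item the \emph{nodes} $(\Gamma(t_j),r_j)$ of level greater than $k_0$ project to distinct vertices of $X^{(n)}$.
\end{itemize}
We keep $\Gamma$ constant after time $t_m$. Every self-avoiding path in $G(X^{(n)})$ with levels at most $K$ and length at least $n/4$ lifts to a chain. Let $N_k$ be the number of nodes of level $k$, and let $N_k(E)$ count those whose time lies in $E$. For $k_0\le b\le K$, put
$$S_b=\sum_{k\le b}2^kN_k,\qquad W_b=\sum_k\phi(k-b)N_k,\qquad\text{where }\phi(i)=\log_2(1+2^i).$$

The \emph{windows} at level $b$ are the intervals $[i2^b,(i+1)2^b)$ that contain the time of a node. Let $i_1<\dots<i_Q$ be their indices. We claim that
\begin{equation}\label{winEq}
Q+\log_2(1+n/2^b)+\sum_{u<Q}\log_2(1+i_{u+1}-i_u)\le CW_b.
\end{equation}
Indeed, $x\mapsto\log_2(1+x)$ is subadditive, so $\sum_j\log_2(1+(t_{j+1}-t_j)/2^b)\le4W_b$. As $t_m\ge n/4$, this gives $1\le\log_2(1+n/2^b)\le16W_b$. If $s_u$ is the first node time in the $u$th window, it also gives $\sum_u\log_2(1+(s_{u+1}-s_u)/2^b)\le4W_b$. Now~\eqref{winEq} follows from $s_{u+2}-s_u\ge2^b$ and $i_{u+1}-i_u\le1+(s_{u+1}-s_u)/2^b$.

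A \emph{block} is an interval of levels $[a,b]\subset(k_0,K]$ with $\sum_{k=a}^bh_k^p\le1$. Fix a block and $k\in[a,b]$. Levels with $h_k=0$ contain no vertices and are ignored. Let
\begin{equation}\label{LEq}
L_k\text{ be the power of two in }[2^k/h_k^p,\,2^{k+1}/h_k^p).
\end{equation}
Starting from the windows at level $b$, repeatedly bisect every interval $I$ with $|I|>L_k$ or $e(I)>2^k$. By Lemma~\ref{flatLem}, this yields a finite forest of intervals of length at least $2^k$. For $I$ in the forest, put $w(I)=\sqrt{2^k|I|}$. Let $z^-(I)$ and $z^+(I)$ be points of $w(I)\Z^d$ closest to the values of $\Gamma$ at the ends of $I$. The \emph{$k$-description} of the chain consists of the shape of the forest and of all the points $z^\pm(I)$.

\begin{lemma}\label{codeLem}
The $k$-descriptions can be encoded injectively by binary words such that the length $m_k$ of the word is at least $\log_2(n/2^k)$, is at least the number of intervals in the forest, and satisfies
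$$\sum_{k=a}^b2^km_k\le C2^bW_b.$$
\end{lemma}
\begin{proof}
Fix a prefix-free code spending at most $C\log(2+|z|)$ bits on $z\in\Z^d$. The shape of the forest takes between $1$ and $C$ bits per interval. For each window, record $z^-$ relative to its value for the preceding window (the first one relative to the origin), and record $z^+$ relative to $z^-$. By~\eqref{winEq}, this takes at most $C(1+b-k)W_b$ bits. The same bound covers padding the word to length $\log_2(n/2^k)$.

If $I$ is bisected, then each point attached to one of its halves lies within $\dev(I)+Cw(I)$ of $z^-(I)$, $z^+(I)$ or their midpoint. Since $\dev(I)^2/w(I)^2=e(I)/2^k$, recording these points takes at most $C\log(2+e(I)/2^k)$ bits. At most $Q2^b/L_k$ intervals are longer than $L_k$. Hence,
$$2^km_k\le C2^k(1+b-k)W_b+CQ2^bh_k^p+C\sum_{I:\,e(I)>2^k}2^k\log(2+e(I)/2^k),$$
where $I$ ranges over the dyadic subintervals of the windows. On summing over $k$, the last term contributes at most $C\sum_Ie(I)$, which is at most $CQ2^b$ by Lemma~\ref{flatLem}. Finally, $Q\le CW_b$.
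\end{proof}

Next, we count the large vertices on a chain. The freedom to choose the sets $E_k$ is needed only in Section~\ref{sharpSec}.

\begin{lemma}\label{countLem}
Let $\delta>0$ and let $[a,b]$ be a block. With probability at least $1-C2^b/n$, the following holds for every chain. If each $E_k$ is a union of dyadic subintervals of windows of length at least $L_k\wedge2^b$, then
$$\sum_{k=a}^b2^kN_k(E_k)\le\delta2^bW_b+C_\delta\sum_{k=a}^bh_k^p|E_k|.$$
\end{lemma}
\begin{proof}
Fix $k$. If $I$ is a leaf of the forest, then $\dev(I)\le w(I)\le|I|\le L_k$. Thus $\Gamma(I)$ lies in the $(1+\sqrt d)w(I)$-neighborhood of the segment $[z^-(I),z^+(I)]$. This tube has volume at most $C|I|(2^kL_k)^{(d-1)/2}$. By~\eqref{LEq}, the mean number of vertices of level $k$ in its projection to $\T_n$ is at most $C|I|/L_k\le C2^{-k}h_k^p|I|$.

The set $E_k$ is a union of leaves. There are at most $2\cdot4^m$ ways to choose a description with a word of length at most $m$, together with a union $E$ of its leaves. Each choice determines a deterministic union of tubes. The number $Y$ of vertices of level $k$ in it is Poisson with mean at most $C2^{-k}h_k^p|E|$. Markov's inequality for $e^{3Y/\delta'}$ gives
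$$\P\big(Y>\delta'm+C_{\delta'}2^{-k}h_k^p|E|\big)\le e^{-3m}.$$
We sum over all choices and over $m\ge\log_2(n/2^k)$. Outside an event of probability $C2^k/n$, every chain then satisfies $N_k(E_k)\le\delta'm_k+C_{\delta'}2^{-k}h_k^p|E_k|$. Multiply by $2^k$, sum over $k$, and apply Lemma~\ref{codeLem} with $\delta'$ a small multiple of $\delta$.
\end{proof}

The quantity $W_b$ still involves the nodes of level greater than $b$. We now remove this dependence.

\begin{lemma}\label{rareLem}
For every $\zeta\in(0,1]$ there is $\eps=\eps(\zeta,d)\in(0,1)$ with the following property. Suppose that $(k_0,K]$ is partitioned into blocks with $\sum_{k=a}^bh_k^p\le\eps$. Then, with probability at least $1-C2^K/n$, every chain satisfies
\begin{enumerate}
\item $\sum_{k>j}N_k\le\zeta2^{-j}S_j$ and $W_j\le4\cdot2^{-j}S_j$ for all $k_0\le j\le K$;
\item $S_b\le(1+\zeta)S_{a-1}$ for every block $[a,b]$ of the partition.
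\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{countLem} to the given blocks and to all single levels, with $E_k$ the union of all windows. Given $\delta>0$, we obtain for small $\eps$ that, with the stated probability,
$$S_b-S_{a-1}\le\delta2^bW_b\quad\text{for all blocks},\qquad N_i\le\delta W_i\quad\text{for all }k_0<i\le K.$$
Put $Z_j=\sum_{i>j}2^{(i-j)/2}N_i$. Since $\phi(i)\le2\min\{2^i,2^{i/2}\}$ for all $i$, and $\sum_{i\in\Z}2^{-i/2}\phi(i)<\infty$,
$$Z_j\le\delta\sum_kN_k\sum_{i>j}2^{(i-j)/2}\phi(k-i)\le C\delta\,(Z_j+2^{-j}S_j).$$
For small $\delta$, this gives $Z_j\le\zeta2^{-j}S_j$, and hence $W_j\le2\cdot2^{-j}S_j+2Z_j\le4\cdot2^{-j}S_j$. This proves (1). It follows that $S_b-S_{a-1}\le4\delta S_b$, which yields (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoThm}(1)]
Let $\eps=\eps(1,d)$, and choose $k_0$ such that $h_k^p\le\eps$ for $k>k_0$. Since $h(r)\to0$, we can choose $K=K(n)$ with $2^K=o(n)$ such that whp no vertex has level greater than $K$. Partition $(k_0,K]$ greedily into blocks with $\sum h_k^p\le\eps$. Any two consecutive blocks have total sum greater than $\eps$, so by~\eqref{sumEq} there are $B\le1+C\Lambda(n)$ blocks. Whp, a shortest path from $q(x_-)$ to $q(x_+)$, if there is one, lifts to a chain. Lemma~\ref{rareLem} then gives
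$$n/4\le4S_K\le2^{B+2}S_{k_0}\le2^{B+k_0+2}(D_n+1).$$
Since $\Lambda(n)=o(\log n)$, the claim follows.
\end{proof}

\section{Upper bounds on chemical distances}\label{upSec}
In this section the model is supercritical. We first use vertices of bounded radius to build a backbone along which one can travel at linear cost. Then we use the larger balls as shortcuts.

\subsection{The backbone}
\begin{proposition}\label{backProp}
There are $M,\ell'<\infty$ and, on an extended probability space, vertices $v(x)\in X$ and numbers $\tau(x)\ge1$, $x\in\R^d$, with the following properties.
\begin{enumerate}
\item The family $(v,\tau)$ is independent of the vertices of radius greater than $M$.
\item If $|x-y|\le1$, then $v(x)$ and $v(y)$ are joined by a path of $G(X)$ that lies in $B_{\tau(x)}(x)$ and has at most $\tau(x)$ hops.
\item The function $\tau$ is constant on the cubes $\ell'(u+[0,1)^d)$, $u\in\Z^d$. Its values form a stationary mixing field with finite moments of all orders.
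\end{enumerate}
\end{proposition}

Until the last paragraph of the proof, we replace $R$ by $R\wedge M_0$. Thus $\E R^d<\infty$, and a Poisson process $X_\lambda$ of \emph{rate} $\lambda$, that is, of intensity $\lambda\nu$, percolates. Put $\delta=\min\{\lambda,(1-\lambda)/(2\cdot5^d+2)\}$, and fix $r_*>0$ with $\P(R\ge r_*)>0$. A process $Y$ \emph{fills} a ball if every point of the ball is within distance $r_*/2$ of a vertex of $Y$ of radius at least $r_*$. In that case the vertices involved form a connected set, and every marked point located in the ball is adjacent to one of them.

\begin{lemma}\label{stepLem}
Let $Y$ be a Poisson process of rate $\delta$, independent of $X_\lambda$. For every $\eta>0$ there are $m$ and $H>m+r_*$ such that the following holds whenever $9H\le|x-y|\le11H$. With probability at least $1-\eta$, a path of $G(X_\lambda)$ inside $B_{11H}(x)$ leads from a vertex in $B_m(x)$ to a vertex in
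$$\mc T_Y(y)=\{\xi\in B_H(y):Y\text{ fills }B_m(\xi)\}.$$
\end{lemma}
\begin{proof}
Let $\eta'>0$. Choose $m$ such that $B_m(x)$ contains a vertex of an infinite component with probability at least $1-\eta'$. Choose $J$ such that, among any $J$ points at mutual distances greater than $2m+r_*$, one is the center of a filled ball of radius $m$ with probability at least $1-\eta'$. Put $\sigma=H/(8J)$.

An edge longer than $\sigma$ with an endpoint in $B_{11H}(x)$ requires a vertex $(\xi,r)$ with $r>\sigma$ and $|\xi-x|\le11H+r$. The mean number of such vertices is at most $C_J\E[R^d;R>\sigma]$, which is less than $\eta'$ for large $H$. Suppose that there is no such edge, and follow an infinite path from $B_m(x)$ until it leaves $B_\rho(x)$, where $\rho=|x-y|$. It visits each of the shells $B_{\rho-(2j-1)\sigma}(x)\setminus B_{\rho-2j\sigma}(x)$, $1\le j\le J$. For large $H$, we conclude that with probability at least $1-3\eta'$ the path visits the center of a filled ball within distance $H/4$ of $\partial B_\rho(x)$.

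Cover this sphere by $C$ balls $B_{H/2}(y_i)$ centered on it. With probability at least $1-3\eta'$, the event of the lemma occurs for some $y_i$. These events are increasing in $(X_\lambda,Y)$, and by isotropy they all have the same probability as the event for $y$. By the Harris--FKG inequality~\cite{LP}, each fails with probability at most $(3\eta')^{1/C}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{backProp}]
Let $\eta$ be small and take $m,H$ from Lemma~\ref{stepLem}. For $z\in\Z^d$, put $Z_z=B_{22H}(10Hz)$. Each point lies in at most $5^d$ of these balls. Hence, by thinning, $X$ contains the following independent Poisson processes: $X_\lambda$, two processes $Y^0,Y^1$ of rate $\delta$, and for every $z$ two processes $Y_z,Y_z'$ of rate $\delta$ on $Z_z$.

\emph{Step 1: exploration.} Let $V\subset\Z^d$ be a box. Condition on $Y^0$, and suppose that it fills $B_m(x_{z_0})$, where $z_0\in V$ and $x_{z_0}=10Hz_0$. Declare $z_0$ \emph{good}, and let $\mc S$ be the set of filling vertices. As long as possible, examine a new site $z\in V$ next to a good site $z'$, as follows. Add to $\mc S$ all vertices of $X_\lambda\cup Y_z$ in $Z_z$ that can be reached from $\mc S$ through such vertices. If $\mc S$ now has a vertex at a location $x_z\in\mc T_{Y_z'}(10Hz)$, declare $z$ good and add the vertices filling $B_m(x_z)$. The set $\mc S$ remains connected.

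We claim that, given the past, $z$ is good with probability at least $1-\eta^{\delta/\lambda}$. Let $\mc N$ be the set of marked points adjacent to $\mc S$ before $z$ is examined. It contains all marked points located in $B_m(x_{z'})$. So far $X_\lambda$ has been inspected only inside $\mc N$, so it is still Poisson outside $\mc N$. Let $\mc A$ be the set of points of $\mc N$ located in $Z_z$ that lie in $\mc T_{Y_z'}(10Hz)$, or are joined to a vertex in that set through vertices of $X_\lambda\setminus\mc N$ in $Z_z$. If $Y_z$ has a point in $\mc A$, then $z$ is good.

To estimate $\nu(\mc A)$, complete $X_\lambda\setminus\mc N$ by an independent process of rate $\lambda$ on $\mc N$, and apply Lemma~\ref{stepLem} with $x=x_{z'}$ and $y=10Hz$. The resulting path lies in $Z_z$ and starts in $\mc N$. Its last vertex in $\mc N$ belongs to $\mc A$. Hence $\E e^{-\lambda\nu(\mc A)}\le\eta$, and Jensen's inequality gives $\E e^{-\delta\nu(\mc A)}\le\eta^{\delta/\lambda}$, as claimed. Consequently, the set of good sites dominates the cluster of $z_0$ in Bernoulli site percolation on $V$ with parameter $1-\eta^{\delta/\lambda}$.

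\emph{Step 2: a finite-size criterion.} For $u\in\Z^d$, put $V_u=\ell u+\{0,\dots,\ell-1\}^d$. If $Y^0$ fills $B_m(10Hz)$ for some $z\in V_u$, take the first such $z$ and select a filling vertex $v_u$ by a fixed rule. This succeeds with probability tending to $1$ as $\ell\to\infty$.

Let $u,u'$ be neighbors and $V=V_u\cup V_{u'}$. Run the exploration once from the site selected for $u$ and once from the site selected for $u'$. By the Peierls argument, any two sites of $V$ are connected in the Bernoulli model with probability tending to $1$ as $\eta\to0$, uniformly in $\ell$. By Markov's inequality, with probability close to $1$ each exploration declares more than $2\#V/3$ sites good. Then both explored sets have a vertex in $B_H(10Hz)$ for at least $\#V/3$ sites $z$. For large $\ell$, with probability close to $1$, the process $Y^1$ fills one of these balls. Thus, for any $\eta'>0$, we can choose $\eta$ and then $\ell$ such that $v_u$ and $v_{u'}$ are joined inside $B_{C\ell H}(10\ell Hu)$ with probability greater than $1-\eta'$.

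\emph{Step 3: conclusion.} Restore the original radii, which only adds edges. Then discard all vertices of original radius greater than $M$, and call the bond $uu'$ \emph{open} if the above connection exists and needs at most $M$ hops. For large $M$, this still has probability greater than $1-\eta'$. The range of dependence of the bonds depends only on $d$. By the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS}, for small $\eta'$ the open bonds contain a supercritical Bernoulli bond percolation.

Let $u^*$ be the site of its infinite cluster closest to $u$, with ties broken in a translation-invariant way. We use the known fact that $|u^*-u|$ and the cluster distances between $u^*$ and $u'^*$, for $|u-u'|_\infty\le1$, have finite moments of all orders~\cite{AP,GaM}. Let $\ell'=10\ell H$. For $x\in\ell'(u+[0,1)^d)$, put $v(x)=v_{u^*}$, and let $\tau(x)$ be a large constant times one plus the sum of these quantities. All three properties follow.
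\end{proof}

\subsection{Shortcuts}
Fix $\vartheta\in(0,1)$. A \emph{route} is a polygonal line whose segments are labeled as \emph{walks} or \emph{jumps}. For each jump, there must be a vertex $(\xi,r)\in X$ with $r>M$ such that both ends of the jump lie in $B_{(1-\vartheta)r}(\xi)$. We regard $\xi$ as part of the route. The \emph{cost} of a route is the total length of its walks plus the number of its segments.

\begin{lemma}\label{routeLem}
We have $\liminf_n\P(D_n<\infty)>0$, and $\P(D_n<\infty)\to1$ if $\E R^d=\infty$. Moreover, $\P(An<D_n<\infty)\to0$ for some $A<\infty$. Finally, suppose that there are random routes from $x_-$ to $x_+$ in $[-3n/8,3n/8]^d$ that are independent of $(v,\tau)$, together with the vertices they use, and have mean cost at most $F_n$. Then $\P(t_nF_n<D_n<\infty)\to0$ whenever $t_n\to\infty$.
\end{lemma}
\begin{proof}
We first join $v(x_-)$ to $v(x_+)$. Cut a walk from $y$ to $y'$ into pieces of length at most $1$. By Proposition~\ref{backProp}, $v(y)$ and $v(y')$ are joined by a path whose number of hops has $L^2$-norm at most $A(|y-y'|+1)$. For a jump through $(\xi,r)$, two hops suffice if $\tau(y),\tau(y')\le\vartheta r$. Otherwise, we treat the jump as a walk. By the Cauchy--Schwarz inequality, a jump needs on average at most $2+A(r+1)\P(\tau(o)>\vartheta r)^{1/2}$ hops, which is bounded in $r$. So the whole path has on average $O(F_n)$ hops. For the straight route, the ergodic theorem shows that it has at most $An$ hops whp. Whp $\tau<n/8$ on $[-n/2,n/2]^d$, and then these paths belong to $G(X^{(n)})$.

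It remains to attach the endpoints. If $\E R^d=\infty$, then almost surely every bounded set is contained in the ball of some vertex. Hence $q(x_\pm)$ and $v(x_\pm)$ have a common neighbor, at a tight distance from $x_\pm$.

If $\E R^d<\infty$, then $G(X)$ has a unique infinite component, by the uniqueness theorem for irreducible stationary marked random connection models with finite mean degree~\cite{CL}. This component contains every $v(x)$. If it contains $q(x_\pm)$, then $q(x_\pm)$ is joined to $v(x_\pm)$ by a path with a tight number of hops and a tight diameter. By mixing, it contains both $q(x_-)$ and $q(x_+)$ with probability converging to a positive limit. On the other hand, whp no vertex of $X^{(n)}$ has radius greater than $n/8$, and any finite component containing $q(x_\pm)$ lies in $B_{n/16}(x_\pm)$. Such a component is also a component of $G(X^{(n)})$, so that $D_n=\infty$.
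\end{proof}

Routes will be built by inserting one layer of balls after another, starting with the largest.

\begin{lemma}\label{iterLem}
Suppose that the vertices of radius greater than $M$ contain independent \emph{layers} $1,\dots,I$. Let $\omega_0\ge1$, and let $\omega_i,s_i,\mathsf L_i,w_i$ satisfy $0\le s_i\le\mathsf L_i/4$ and $\omega_{i-1}+s_i\le\frac34\omega_i$. Assume that, using layer $i$ only, every segment of length $\mathsf L_i$ can be replaced by a route within distance $w_i$ of it, consisting of $Y\ge0$ jumps and $Y+1$ walks of total length $\mathsf L_i-\Delta$, where
$$\Delta\ge0\qquad\text{and}\qquad\E[\Delta-4\omega_{i-1}Y]\ge s_i.$$
Then every segment of length $x$ can be replaced by a route within distance $\sum_{i:\,\mathsf L_i\le x}w_i$ of it, whose mean cost is at most $\mu_I(x+\omega_I)$. Here $\mu_i=\prod_{j\le i}(1-s_j/\mathsf L_j)$.
\end{lemma}
\begin{proof}
We use induction on $I$, the case $I=0$ being trivial. Note that $\mu_i\omega_i\ge\mu_{i-1}\omega_{i-1}\ge1$. Cut the segment into $\lfloor x/\mathsf L_I\rfloor$ portions of length $\mathsf L_I$ and a remainder. Replace the portions using layer $I$, and merge neighboring pieces that contain no jump. If there are $Y'$ jumps in total, this yields at most $4Y'+1$ segments, and no walk is longer than $x$. Apply the induction hypothesis to every walk, and bound the cost of a jump by $\mu_{I-1}\omega_{I-1}$. By independence of the layers, the mean cost is at most
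\[\mu_{I-1}\big(x-s_I\lfloor x/\mathsf L_I\rfloor+\omega_{I-1}\big)\le\mu_{I-1}\big(x(1-s_I/\mathsf L_I)+\tfrac34\omega_I\big)\le\mu_I(x+\omega_I).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoThm}(2)]
By Lemma~\ref{routeLem}, we may assume that $\Lambda(\infty)=\infty$. Realize each radius as $F(U)$, where $U$ is uniform on $(0,1)$ and $F(u)=\inf\{r\ge0:\P(R>r)\le u\}$. Put $u_k=2^{-kd}h_k$, which is nonincreasing in $k$. Layer $k$ consists of the vertices with $u_{k+1}\le U<u_k$. Their radii exceed $2^k$, and their intensity is $2^{-kd}g_k^{1/p}$, where
$$1\ge g_k=(h_k-2^{-d}h_{k+1})^p\ge h_k^p-\tfrac12h_{k+1}^p.$$
We use the layers $k_0<k\le K$, where $2^{k_0}>\max\{M,8\}$ and $K=\lfloor\log_2(n/64)\rfloor$. By~\eqref{sumEq}, $\sum_kg_k\ge c\Lambda(n)-A$.

Let $r=2^k$ and $\mathsf L_k=4r/g_k$; a layer with $g_k=0$ is not used. Around the middle half of a segment $[y,y']$ of length $\mathsf L_k$, consider the cylinder of radius $w_k=\sqrt{r\mathsf L_k}/4$. The mean number of vertices of layer $k$ in it is a positive constant depending only on $d$. If $\xi$ is the location of such a vertex, then
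$$|y-\xi|+|\xi-y'|\le\mathsf L_k+4w_k^2/\mathsf L_k=\mathsf L_k+r/4.$$
We walk from $y$ towards $\xi$, jump between the two points at distance $r/2$ from $\xi$ on the broken line $y\xi y'$, and walk on to $y'$. This gives $Y=1$ and $\Delta\ge3r/4$. If the cylinder is empty, we keep the segment.

Hence Lemma~\ref{iterLem} applies with $\vartheta=1/2$, $\omega_k=2^k/8$ and $s_k=c2^k$, for some $c\le1/32$. The resulting route from $x_-$ to $x_+$ has mean cost at most $Ane^{-c\Lambda(n)}$. It stays within distance $\sum_{k\le K}\sqrt{2^kn}/4\le n/8$ of $[x_-,x_+]$. Lemma~\ref{routeLem} with $t_n=e^{c\Lambda(n)/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{testThm}]
If $\Lambda(\infty)<\infty$, then $h(r)\to0$ by~\eqref{sumEq}. Now combine Theorem~\ref{twoThm} with the first claim of Lemma~\ref{routeLem}.
\end{proof}

\section{Proof of Theorem~\ref{sharpThm}}\label{sharpSec}
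The idea is to group the scales into bands of $J$ levels. After rescaling, the gain from one band is described by a directed variational problem. We bound $\Theta_n=\log(n/D_n)/\Lambda(n)$ from both sides by the mean value of this problem, with errors that vanish as $J\to\infty$.

Assume the hypotheses of the theorem. We fix $\eta\in(0,1)$ and then a large $J$, depending only on $\eta$ and $d$. Put $J^+=J+\lceil\sqrt J\rceil$, and choose $K$ with $2^K\le\beta_0^{1/(d+1)}n<2^{K+1}$. In this section, $o(1)$ denotes a quantity that, for fixed $J$, can be made arbitrarily small, uniformly in the level. This is done by taking first $\beta_0$ small (independently of the radius distribution), then $k_0$ large, and then $n$ large.

For $k>k_0$ we have $h_k=o(1)$, and by slow variation $h(u2^k)=(1+o(1))h_k$ for $2^{-2J}\le u\le2^{2J}$. In particular, $L_k$ is nondecreasing. The sum $\sum_{k_0<k\le K}h_k^p$ equals $(1+o(1))\Lambda(n)/\log2$, and each residue class modulo $J^+$ contributes a fraction $(1+o(1))/J^+$ of it. With probability $1-o(1)$, no vertex has level greater than $K$.

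\subsection{The directed problem}
Let $\Pi$ be a Poisson process of points $(t,y,u)\in\R\times\R^{d-1}\times(2^{-J},1]$, with Lebesgue intensity in $(t,y)$ and density $d/u^{d+1}$ in $u$. Put $T=1+2J^{-1/2}$. For points $(t_i,y_i,u_i)\in\Pi$ with $0<t_1<\dots<t_m<T$, where $m\ge0$, let $f$ be the piecewise affine function with $f(t_i)=y_i$ and $f(0)=f(T)=0$. Define
$$V_J=\max\Big\{2\sum_iu_i-\frac12\int_0^T|f'|^2\ :\ \int_0^T|f'|^2\le2J^{3/2}\Big\},\qquad\bar V_J=\E V_J.$$
Only points in a bounded region can be used. An optimal choice satisfies $2\sum_iu_i\le V_J+J^{3/2}$. Deleting one of its points does not increase $\int|f'|^2$, so it lowers $V_J$ by at most $2u_i\le2$. The Poincar\'e inequality $\mathrm{Var}\,V_J\le\E\sum_{x\in\Pi}(V_J(\Pi)-V_J(\Pi\setminus\{x\}))^2$, see~\cite{LP}, therefore gives
\begin{equation}\label{varEq}
\mathrm{Var}\,V_J\le2(\bar V_J+J^{3/2}).
\end{equation}

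Put $\rho_k=L_kh_k^p\in[2^k,2^{k+1})$. \emph{Band $k$} consists of the vertices with radius in $(2^{-J}\rho_k,\rho_k]$. Given a point $z$, a unit vector $\mathsf e$ and $0<\chi\le1+o(1)$, identify $\mathsf e^\perp$ with $\R^{d-1}$ and introduce coordinates by
\begin{equation}\label{coordEq}
(\xi,r)=\big(z+t\chi L_k\mathsf e+\sqrt{\rho_kL_k}\,y,\ \rho_ku\big).
\end{equation}
In these coordinates, vertices with mark greater than $u$ have intensity $\chi u^{-d}h(\rho_ku)/h_k$, which is $(1+o(1))\chi u^{-d}$. Hence, on a fixed bounded region, band $k$ can be coupled with $\Pi$ as follows. With probability $1-o(1)$, it coincides with a subset of $\Pi$ up to errors $o(1)$ in the marks. If $\chi=1$, the subset is all of $\Pi$.

\subsection{Upper bound on the distance}
\begin{lemma}\label{sharpUpLem}
Put $v_J=\big((1-2/J)\min\{\bar V_J,J^2\}-2\sqrt J\big)_+$. Then whp either $D_n=\infty$ or
$$\Theta_n\ge v_J/(TJ^+\log2)-o(1).$$
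\end{lemma}
\begin{proof}
We apply Lemma~\ref{iterLem}, with the bands $k\in J^+\Z\cap(k_0,K]$ as layers and with
$$\vartheta=1/J,\qquad\mathsf L_k=TL_k,\qquad\omega_k=2J^2\rho_k,\qquad s_k=v_J\rho_k,\qquad w_k=C_J\sqrt{\rho_kL_k}.$$
Given a segment of length $\mathsf L_k$, use the coordinates~\eqref{coordEq} along it with $\chi=1$. Solve the directed problem for the points of band $k$, and call its value $V'$. The polygon through the chosen vertices has length at most $\mathsf L_k+\frac12\rho_k\int|f'|^2$.

With probability $1-o(1)$, all its sides are longer than $2\rho_k$. Then, at each chosen vertex of radius $r$, we replace the two adjacent pieces of length $(1-1/J)r$ by a jump. For large $J$ we have $4\omega_{k-J^+}\le r/J$, so that
$$\Delta-4\omega_{k-J^+}Y\ge\rho_k\Big((2-3/J)\sum_iu_i-\frac12\int|f'|^2\Big)\ge\rho_k\Big(V'-\frac3{2J}(V'+J^{3/2})\Big).$$
We make the replacement only if the right-hand side is positive. By the coupling with $\Pi$, the mean of the left-hand side is then at least $s_k$. The other hypotheses of Lemma~\ref{iterLem} are immediate. The resulting route stays within distance $C_J\sqrt{2^Kn}\le n/8$ of $[x_-,x_+]$. Its mean cost is at most $C_Jn\exp(-T^{-1}v_J\sum_kh_k^p)$, and Lemma~\ref{routeLem} concludes the proof.
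\end{proof}

As a \emph{test model}, we take a supercritical model with $h(r)=1/\log r$ for large $r$. It has $\E R^d=\infty$, so $D_n<\infty$ whp. Comparing Lemma~\ref{sharpUpLem} with Theorem~\ref{twoThm}(1) for this model gives
\begin{equation}\label{aprioriEq}
\bar V_J\le CJ\qquad\text{for large }J.
\end{equation}

\subsection{Lower bound on the distance}
Consider a chain, a block $[a,b]$ and a level $k\in[a+J,b]$ with $L_k\le2^b$. Let $I$ be a dyadic subinterval of a window with $|I|=L_k$. Let $P_I$ be the piecewise affine interpolation of $\Gamma$ at the ends of $I$ and at the times in $I$ of the nodes of band $k$. Let $\Sigma(I)$ be the sum of the radii of these nodes, and put $\mc E(I)=\int_I|P_I'-\Gamma_I'|^2$. We call $I$ \emph{excessive} if
\begin{equation}\label{excEq}
\max\{e(I),\mc E(I)\}\le J^{3/2}\rho_k\qquad\text{and}\qquad2\Sigma(I)-\tfrac12\mc E(I)>(\bar V_J+\eta J)\rho_k.
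\end{equation}

\begin{lemma}\label{excLem}
There are $\delta_J\to0$, depending only on $J$, $\eta$ and $d$, such that the following holds with probability at least $1-C2^b/n$. For every chain and every $k$ as above, at most $\delta_Jm_k$ intervals of length $L_k$ are excessive.
\end{lemma}
\begin{proof}
Write $L=L_k$, $\rho=\rho_k$ and $g=\rho/L=o(1)$. Fix $z^\pm$ with $\chi=|z^+-z^-|/L\le1+\sqrt{dg}$. Let $\mc F(z^-,z^+)$ be the increasing event that~\eqref{excEq} holds for some $1$-Lipschitz polygonal curve on $[0,L]$, with ends within $\frac12\sqrt{d\rho L}$ of $z^\pm$, and some set of vertices of band $k$ on it. We first show that
\begin{equation}\label{piEq}
\P(\mc F(z^-,z^+))\le\pi_J:=C\eta^{-2}J^{-1/2}.
\end{equation}

The curve stays within $C_J\sqrt{\rho L}$ of $[z^-,z^+]$. If $\chi\le g^{1/4}$, this tube contains a vertex of band $k$ only with probability $o(1)$. Otherwise, use the coordinates~\eqref{coordEq} along $[z^-,z^+]$. A vertex visited at time $s_iL$ has coordinates $(t_i,y_i,u_i)$ with $|t_i-s_i|\le C_Jg^{1/4}$. The ends of the curve have transversal coordinates $y^\pm$ with $|y^\pm|\le\sqrt d/2$. The function $f$ interpolating $(0,y^-)$, the points $(s_i,y_i)$ and $(1,y^+)$ satisfies $\int_0^1|f'|^2\le\mc E(I)/\rho+d$.

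With probability $1-o(1)$, the $t$-coordinates of all vertices of band $k$ in the tube are at least $g^{1/8}$ away from each other and from $0$ and $1$. Then replacing $s_i$ by $t_i$ changes this integral by a factor $1+o(1)$. Extending $f$ affinely so that it vanishes at $-J^{-1/2}$ and $1+J^{-1/2}$ adds at most $C\sqrt J$. Removing the corners at $0$ and $1$ then only decreases the integral. By the coupling with $\Pi$, up to an event of probability $o(1)$, the event $\mc F(z^-,z^+)$ forces a copy of $V_J$ to exceed $\bar V_J+\eta J-C\sqrt J$. Now~\eqref{piEq} follows from~\eqref{varEq}, \eqref{aprioriEq} and Chebyshev's inequality.

Every dyadic subinterval $I$ of a window with $|I|=L$ belongs to the forest of the $k$-description. If $I$ is excessive, then $\mc F(z^-(I),z^+(I))$ occurs, and different intervals use disjoint sets of vertices. By the BK inequality for Poisson processes~\cite{vdB}, increasing events occur on disjoint sets of vertices with probability at most the product of their probabilities. Put $\delta_J=4/\log_2(1/\pi_J)$. For a fixed word of length at most $m$, the probability that more than $\delta_Jm$ of its events occur disjointly is thus at most $2^m\pi_J^{\delta_Jm}=8^{-m}$. It remains to sum over the words, over $m\ge\log_2(n/2^k)$ and over $k$.
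\end{proof}

Let $\eps=\eps(\eta,d)$ be given by Lemma~\ref{rareLem}, and partition $(k_0,K]$ greedily into blocks with $\sum h_k^p\le\eps$. Consider a self-avoiding path from $q(x_-)$ to $q(x_+)$, lifted to $(\xi_j,r_j)_{0\le j\le m}$ in $\R^d$. Choose $y_j\in B_{r_j}(\xi_j)\cap B_{r_{j+1}}(\xi_{j+1})$, and put $y_{-1}=\xi_0$ and $y_m=\xi_m$. An \emph{$a$-run} is a maximal interval of indices $j,\dots,j'$ whose levels are all smaller than $a$. Let $\ell_a$ be the sum of $|y_{j'}-y_{j-1}|$ over all $a$-runs. We now compare these lengths across a block.

\begin{lemma}\label{blockLem}
With probability $1-o(1)$, every such path and every block $[a,b]$ of the partition satisfy
$$\ell_{b+1}\le\big(1+(\bar V_J/J+C\eta)\eps\big)\ell_a.$$
\end{lemma}
\begin{proof}
We assume the conclusions of Lemma~\ref{countLem} with $\delta=\eta\eps$, of Lemma~\ref{rareLem}(1) with $\zeta=o(1)$, of Lemma~\ref{rareLem}(2) with $\zeta=\eta$, and of Lemma~\ref{excLem}. Together they fail with probability at most $C2^K/n=o(1)$.

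\emph{Step 1: a reduced chain.} Define $\Gamma$ by following the broken line $y_{j-1}\xi_jy_j$ for each vertex of level at least $a$, and the segment $[y_{j-1},y_{j'}]$ for each $a$-run. The nodes are the vertices of level at least $a$, together with artificial nodes of radius $2^{k_0}$. The latter are placed at both ends of each segment and at spacing $2^{k_0}$ along it. This is a chain, and
$$N_{k_0}\le2^{-k_0}\ell_a+2\Big(1+\sum_{k>k_0}N_k\Big).$$
By~\eqref{winEq}, $1=o(1)W_j$. So Lemma~\ref{rareLem}(1) gives $1+\sum_{k>j}N_k\le o(1)2^{-j}S_j$ for $k_0\le j\le K$. It follows that $S_{a-1}=S_{k_0}\le2\ell_a$. Let $\Sigma$ be the sum of the radii of the nodes with level in $[a,b]$. Lemma~\ref{rareLem} now yields
$$\Sigma\le4\eta\ell_a,\qquad2^bW_b\le16\ell_a,\qquad2^b\Big(1+\sum_{k>b}N_k\Big)\le o(1)\ell_a.$$

Each $(b+1)$-run corresponds to a time interval of $\Gamma$, which we call a \emph{stretch}. The stretches have total displacement $\ell_{b+1}$ and total length
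\begin{equation}\label{starEq}
\ell^*\le\ell_a+2\Sigma\le(1+8\eta)\ell_a.
\end{equation}
Call a window \emph{inner} if it lies in a stretch. The other windows that meet a stretch have total length $o(1)\ell_a$. On an inner window $I_0$ the curve has unit speed, so
$$\int_{I_0}|\Gamma'-\Gamma_{I_0}'|^2=|I_0|(1-|\Gamma_{I_0}'|^2)\le2|I_0|(1-|\Gamma_{I_0}'|).$$
By the triangle inequality,
\begin{equation}\label{enEq}
\sum_{I_0\text{ inner}}\int_{I_0}|\Gamma'-\Gamma_{I_0}'|^2\le2(\ell^*-\ell_{b+1}).
\end{equation}

\emph{Step 2: choice of bands.} Let $\mc K$ be the set of $k\in[a+J,b]$ with $L_k\le2^b$ that lie in one residue class modulo $J^+$. By Lemma~\ref{codeLem}, we can choose the class such that $\sum_{k\in\mc K}2^km_k\le C\ell_a/J$. By slow variation, $\sum_{k\in\mc K}h_k^p\le\eps/J$.

Say that $k\in\mc K$ \emph{covers} the levels $j$ with $k-J<j<k$. All vertices of these levels belong to band $k$. The uncovered levels in $[a,b]$ satisfy $\sum h_j^p\le CJ^{-1/2}+o(1)$. Indeed, the gaps between the bands contribute at most $CJ^{-1/2}$. Apart from these, there are $O(J)$ further levels, each contributing $o(1)$, and the levels with $L_j>2^b$. For the latter, $h_j^p\le\min\{2^{j+1-b},\beta_0^p\}$, and these bounds sum to $o(1)$.

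\emph{Step 3: bad intervals.} For $k\in\mc K$, a \emph{$k$-interval} is a dyadic subinterval of an inner window of length $L_k$. It is \emph{clean} if it contains no node of a band $k'\in\mc K$ with $k'>k$. The function $P_I'-\Gamma_I'$ is the orthogonal projection of $\Gamma'$ onto the mean-zero step functions on $I$ with steps at the nodes of band $k$. For clean intervals these spaces are mutually orthogonal, because the step functions of a higher band are constant on a clean interval. By Bessel's inequality and~\eqref{enEq},
\begin{equation}\label{besEq}
\sum_{I\text{ clean}}\mc E(I)\le2(\ell^*-\ell_{b+1}).
\end{equation}

A $k$-interval is \emph{bad} if it is not clean, or is clean and violates the first condition in~\eqref{excEq}, or is excessive. Let $n_k$ be the number of bad $k$-intervals. We bound the contributions of the three types to $\sum_{k\in\mc K}\rho_kn_k$. Because of the gaps between bands, the first type contributes at most $C2^{-\sqrt J}\Sigma$. By Lemma~\ref{flatLem} and~\eqref{besEq}, the second contributes at most $CJ^{-3/2}\ell_a$. By Lemma~\ref{excLem} and the choice of $\mc K$, the third contributes at most $C\delta_J\ell_a/J$. Hence
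$$J\sum_{k\in\mc K}\rho_kn_k\le C(J^{-1/2}+\delta_J)\ell_a.$$

\emph{Step 4: conclusion.} For an uncovered level $j$, let $E_j$ be the union of all windows. If $j$ is covered by $k$, let $E_j$ be the union of the bad $k$-intervals and of the non-inner windows meeting a stretch. Since $h_j^pL_k\le2\rho_k$, Steps 1--3 give
$$\sum_{j=a}^bh_j^p|E_j|\le C\big(J^{-1/2}+\delta_J+o(1)\big)\ell_a.$$
For large $J$, Lemma~\ref{countLem} shows that the nodes counted by the $N_j(E_j)$ have total radius at most $C\eta\eps\ell_a$. Every other node with level in $[a,b]$ belongs to a band $k\in\mc K$ and lies in a $k$-interval $I$ that is not bad. For such an interval, $2\Sigma(I)\le\frac12\mc E(I)+(\bar V_J+\eta J)\rho_k$. There are at most $\ell^*/L_k$ such $k$-intervals, so~\eqref{besEq} yields
$$2\Sigma\le C\eta\eps\ell_a+(\ell^*-\ell_{b+1})+(\bar V_J/J+\eta)\eps\ell^*.$$
Together with~\eqref{starEq} and~\eqref{aprioriEq}, this proves the lemma.
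\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpThm}]
All blocks but the last have $\sum h_k^p\ge\eps-o(1)$. So the number of blocks is at most $(1+o(1))\Lambda(n)/(\eps\log2)$. For a shortest path, with probability $1-o(1)$ we have $\ell_{K+1}\ge n/4$, and always $\ell_{k_0+1}\le2^{k_0+2}(D_n+1)$. Iterating Lemma~\ref{blockLem} gives $\Theta_n\le\bar V_J/(J\log2)+C\eta$. We combine this with Lemma~\ref{sharpUpLem} and~\eqref{aprioriEq}. For every $\eta$ and every sufficiently large $J$, with probability $1-o(1)$, either $D_n=\infty$ or
$$|\Theta_n-\bar V_J/(J\log2)|\le C\eta.$$
Applied to the test model, this shows that $\bar V_J/(J\log2)$ is a Cauchy sequence. Its limit $\alpha_d$ lies in $(0,\infty)$ by Theorem~\ref{twoThm}, and the theorem follows.
\end{proof}

\section{Regime $s=d$}\label{critSec}
Here the large balls converge, after rescaling, to a scale-invariant model. The sharp transition comes from a sprinkling argument: if a path has few hops, then a few additional balls cover all its small vertices.

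Let $\Xi_\beta$ be the Poisson process of open balls on $\T_1$ in which the centers of balls of radius greater than $r$ have intensity $\beta r^{-d}$. The mean number of balls containing a given closed ball of radius $\rho\le1/2$ is at least
$$\int_{\T_1}\beta(|\xi|+\rho)^{-d}\,\d\xi\ge d\kappa_d\beta\log(1/\rho)-C_\beta.$$
Therefore,
\begin{equation}\label{covEq}
\P(\text{no ball of $\Xi_\beta$ contains a given ball of radius }\rho)\le C_\beta\rho^{d\kappa_d\beta}.
\end{equation}
Say that $\Xi_\beta$ \emph{links} if a finite sequence of overlapping balls leads from $-\mathsf e_1/4$ to $\mathsf e_1/4$. Put
$$\beta_c=\inf\{\beta:\Xi_\beta\text{ links almost surely}\}.$$

\begin{proof}[Proof of Theorem~\ref{critThm}]
Let $\beta^-<\beta<\beta^+$. Take a unit-intensity Poisson process of points $(\xi,u)$ in $\T_n\times(0,\infty)$. The radii $(\beta^\pm/u)^{1/d}$ produce the dilated processes $n\Xi_{\beta^\pm}$. The radii $F(u)$, for $u<1$, produce $X^{(n)}$. Since $F(u)\sim(\beta/u)^{1/d}$ as $u\to0$, there is a constant $t_*$ with two properties. Each ball of $n\Xi_{\beta^-}$ of radius greater than $t_*$ lies in a ball of $X^{(n)}$. Each ball of $X^{(n)}$ of radius greater than $t_*$ lies in a ball of $n\Xi_{\beta^+}$. Note also that whp every ball of radius $\log n$ contains a vertex.

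For (1), choose $\beta^+$ and $\delta>0$ with $\beta^++\delta<\beta_c$ and $\theta<d\kappa_d\delta$. Add an independent copy of $n\Xi_\delta$. Suppose that $D_n<n^\theta$, and select a shortest path. By~\eqref{covEq}, except with probability $O(n^\theta(\log n/n)^{d\kappa_d\delta})$, the ball of radius $\log n$ around every vertex of the path lies in a ball of $n\Xi_\delta$. Whp $\Xi_{\beta^+}\cup\Xi_\delta$ then links. Hence
$$\limsup_n\P(D_n<n^\theta)\le\P(\Xi_{\beta^++\delta}\text{ links})<1.$$

For (2), choose $\beta^->\beta_c$. Then $\Xi_{\beta^-}$ links, using a number of balls whose distribution does not depend on $n$. After dilation, whp all these balls lie in balls of $X^{(n)}$, each overlap contains a vertex, and the first and last balls contain $q(x_\mp)$. So whp $D_n$ is at most twice this number.

To locate $\beta_c$, consider a supercritical model with a small $\beta$, for instance $R=\max\{r_0,(\beta/U)^{1/d}\}$ with $U$ uniform and $r_0$ large. By Theorem~\ref{sharpThm}, $D_n$ is not tight, so $\beta_c>0$ by (2). On the other hand, Theorem~\ref{twoThm}(2) and Lemma~\ref{routeLem} give $D_n\le n^{1-c\beta^p}$ whp. By (1), whose proof did not require $\beta_c<\infty$, we get $d\kappa_d\beta_c\le1-c\beta^p+d\kappa_d\beta$. Since $p<1$, this is less than $1$ for small $\beta$.

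For (3), first let $\kappa_d\beta^->1$. Cover $\T_1$ by $C\rho^{-d}$ balls of radius $\rho$. By~\eqref{covEq}, except with probability $C_{\beta^-}\rho^{d(\kappa_d\beta^--1)}$, each of the concentric balls of radius $3\rho$ lies in a ball of $\Xi_{\beta^-}$. For large $n$, this provides $C\rho^{-d}$ vertices of $X^{(n)}$ such that every vertex is adjacent to one of them. Whp any two of them belonging to intersecting balls of the cover have a common neighbor. Then the diameter is at most $C\rho^{-d}$, and letting $\rho\to0$ proves tightness.

Finally, let $\gamma=d\kappa_d\beta^+<d$. Fix $t_1$ with $\P(R\le t_1)>0$, and let $Z$ count the isolated vertices of radius at most $t_1$. Put
$$M_n=\int_{\T_n}\P(R\ge|\xi|)\,\d\xi\le\gamma\log n+O(1).$$
By the Mecke formula, $\E Z\ge A^{-1}n^de^{-M_n}\to\infty$. The mean number of balls containing two given points at distance $\rho$ is at most
$$\int_{\T_n}\P(R\ge\max\{|\xi|,\rho/2\})\,\d\xi\le\gamma\log(n/\rho)+O(1).$$
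So both points are uncovered with probability at most $Ae^{-2M_n}(n/\rho)^\gamma$. As $\gamma<d$, integration gives $\E Z^2\le\E Z+An^{2d}e^{-2M_n}=O((\E Z)^2)$. Hence $\P(Z>0)\ge(\E Z)^2/\E Z^2$ is bounded away from zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996).
\bibitem{BSV1} J.~Baslingker, D.~Spivak and B.~Vir\'ag. The shape function of last passage percolation up to constants. arXiv:2611.24319.
\bibitem{BSV2} J.~Baslingker, D.~Spivak and B.~Vir\'ag. Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341.
\bibitem{B} J.~B\"aumler. Continuity of the critical value and a shape theorem for long-range percolation. Preprint (2023).
\bibitem{vdB} J.~van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.} 33 (1996).
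\bibitem{BE} H.~Bierm\'e and A.~Estrade. Covering the whole space with Poisson random balls. \emph{ALEA} 9 (2012).
\bibitem{BC} E.~I.~Broman and F.~Camia. Universal behavior of connectivity properties in fractal percolation models. \emph{Electron. J. Probab.} 15 (2010).
\bibitem{CL} M.~Chebunin and G.~Last. On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model. arXiv:2403.17762.
\bibitem{DT} B.~Dembin and V.~Tassion. Almost sharp sharpness for Poisson Boolean percolation. Preprint (2022).
\bibitem{DG} J.~Ding and S.~Goswami. Upper bounds on Liouville first-passage percolation and Watabiki's prediction. \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{GGN} S.~Ganguly, V.~Ginsburg and K.~Nam. Last passage percolation in hierarchical environments. arXiv:2411.08018.
\bibitem{GaM} O.~Garet and R.~Marchand. Moderate deviations for the chemical distance in Bernoulli percolation. \emph{ALEA} 7 (2010).
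\bibitem{GoM} J.-B.~Gou\'er\'e and R.~Marchand. Continuous first-passage percolation and continuous greedy paths model: linear growth. \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{GT} J.-B.~Gou\'er\'e and M.~Th\'eret. Positivity of the time constant in a continuous model of first passage percolation. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{GrM} G.~R.~Grimmett and J.~M.~Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).
\bibitem{H} C.~Hirsch. From heavy-tailed Boolean models to scale-free Gilbert graphs. \emph{Braz. J. Probab. Stat.} 31 (2017); arXiv:1411.6824.
\bibitem{J} P.~W.~Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.} 102 (1990).
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).
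\bibitem{L} L.~L\"uchtrath. All spatial random graphs with weak long-range effects have chemical distance comparable to Euclidean distance. arXiv:2412.12796.
\bibitem{OPW} F.~Otto, M.~Palmieri and C.~Wagner. On minimizing curves in a Brownian potential. arXiv:2503.12471.
\end{thebibliography}
\end{document}
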